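\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Se}{\mathcal{S}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\PP}{\mathbb{P}^1}
\newcommand{\com}{\mathbb{C}}
\newcommand{\ration}{\mathbb{Q}}
\newcommand{\real}{\mathbb{R}}
\newcommand{\dbar}{\bar\partial}
\DeclareMathOperator{\coker}{coker}

\title{A Short Proof that the Orbifold Seidel Map is a Homomorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
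Tseng and Wang showed that the Seidel map of a compact symplectic orbifold is a homomorphism from $\pi_1(Ham(\X,\omega))$ to the units of orbifold quantum cohomology. We give a short proof which needs no equivariant Kuranishi structures. The composition property comes from computing the degree of one map to a bidisk at two points. The triviality property is then a formal consequence.
\end{abstract}
\maketitle

\section{Introduction}

\subsection*{Results}
This paper gives a short proof of the main theorem of Tseng and Wang \cite{TW}. A loop $\gamma$ of Hamiltonian diffeomorphisms of a compact symplectic orbifold $(\X,\omega)$ is the clutching function of a bundle $\E_\gamma\to S^2$ with fiber $\X$. One counts holomorphic sections of this bundle with one marked point, which may be an orbifold point. The result is an element $\Se([\gamma])$ of the orbifold quantum cohomology ring of Chen and Ruan \cite{CR}; see Definition \ref{def:seidel}.

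\begin{thm}[= Corollary \ref{cor:hom}]
For every compact symplectic orbifold $(\X,\omega)$, the elements $\Se(a)$ are invertible and define a group homomorphism
$$\Se:\pi_1(Ham(\X,\omega))\to QH^*_{orb}(\X,\Lambda)^\times .$$
\end{thm}

This follows from two identities.

\begin{thm}[see Theorem \ref{thm:properties}]
The class $e$ of the constant loop satisfies $\Se(e)=1$, and any two classes satisfy $\Se(a\cdot b)=\Se(a)*\Se(b)$.
\end{thm}

The first identity is the more technical one in \cite{TW}. It is proved there by showing that nonconstant sections of $S^2\times\X$ contribute nothing. That proof takes parametrized group actions, equivariant Kuranishi structures, equivariant multisections for a noncompact group, and a modification of the evaluation map near the fixed locus. We never examine the nonconstant sections. The second identity makes $\Se(e)$ an idempotent, the constant sections show that its leading term is $1$, and the only such idempotent is $1$.

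For the second identity we pull back the bundles of the two loops to the surface $\{zw=\tau,\ |\tau|<1\}$ by the coordinates $z$ and $w$. The pullbacks agree where both are defined, so they form a single bundle. This replaces the closed total space of \cite{TW} and the construction of its gluing maps and forms. The position of the marked point then maps a four-dimensional virtual cycle to the $(z,w)$-bidisk. Its degree is a coefficient of $\Se(a\cdot b)$ when computed off the axes, and the same coefficient of $\Se(a)*\Se(b)$ when computed at the origin.

We use the definitions of \cite{TW} but none of its results. We take as known the construction of Gromov--Witten invariants by Kuranishi structures \cite{FO,CR}, which is needed to state the theorem. What we use of it is recorded in \S\ref{sec:kuranishi} and \S\ref{sec:GW}. We do not use a degeneration formula, a product formula, or Floer theory.

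\subsection*{Motivations and earlier work}
The homomorphism $\Se$ turns relations among Hamiltonian loops into relations in quantum cohomology, and this was the reason for extending it to orbifolds in \cite{TW}. For manifolds it is due to Seidel \cite{Se} under a positivity assumption, and to McDuff \cite{M} in general; see also \cite{LMP}.

Several ingredients of our proof come from earlier work. Degenerating the base sphere is McDuff's method \cite[\S 2.3.2]{M}. Placing the marked point over the node, and using vertical obstruction spaces, are ideas we keep from \cite{TW}. Our count at the origin is modeled on the usual proof of the splitting axiom \cite{FO}, with the multiplicities of orbifold nodes handled as in \cite{AGV}. Bai, Pomerleano and Xu \cite{BPX} use the fact that the Seidel map of the constant loop is the identity plus higher order terms. They work on manifolds with integer-valued counts, and the conclusion there is invertibility; see also \cite{BX}. The remark that an invertible idempotent is the identity is familiar in Floer-type theories; compare the treatment of trivial cobordisms in \cite{P}.

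\subsection*{Outline}
Section \ref{sec:bundles} describes the bundles $\E_\gamma$. Section \ref{sec:seidel} reviews virtual counts and defines $\Se$. Section \ref{sec:triv} deduces the triviality property from the composition property. Section \ref{sec:comp}, which is independent of Section \ref{sec:triv}, proves the composition property.

\section{Hamiltonian Loops and their Orbifiber Bundles}\label{sec:bundles}

Orbifolds are differentiable Deligne--Mumford stacks, and $\dim\X=2n$. Arguing on each component, we may assume that $\X$ is connected. Fix an $\omega$-compatible almost complex structure $J_\X$.

A \emph{Hamiltonian loop} is a stack map $\gamma:\real/2\pi\mathbb{Z}\times\X\to\X$ which starts at the identity and integrates the Hamiltonian vector field of a function $H_\theta$. We normalize $H_\theta$ to have mean zero. The homotopy classes of loops form the group $\pi_1(Ham(\X,\omega))$, with product induced by $(\alpha\beta)_\theta=\alpha_\theta\circ\beta_\theta$. Piecewise smooth loops and homotopies become smooth after reparametrization, so we consider only smooth ones.\footnote{In \cite{TW} the map $\Se$ is constructed for effective $\X$, where the $2$-morphism closing up a loop is unique. Our proof also applies to ineffective $\X$ if this $2$-morphism is kept as part of the loop, as it is here.}

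Let $\zeta$ be the coordinate on $S^2=\PP$, and put $\theta=\arg\zeta$. The bundle $\pi:\E_\gamma\to\PP$ is glued from a first chart $\com\times\X$ and a second chart $(\PP\setminus 0)\times\X$. The point $(\zeta,x)$ of the second chart is identified with the point $(\zeta,\gamma_\theta(x))$ of the first. We write $T^v=\ker d\pi$ and $c_1^v=c_1(T^v)$.

\begin{defn}
A \emph{fibered structure} on $\E_\gamma$ is a pair $(\Omega,J)$ as follows.
\begin{enumerate}
\item $\Omega$ is a closed $2$-form which restricts to $\omega$ on each fiber, and the integral of $\Omega^{n+1}$ along the fibers vanishes.
\item $J$ is an almost complex structure which makes $\pi$ holomorphic and is compatible with $\Omega+\pi^*\nu$ for some area form $\nu$ on $\PP$.
\end{enumerate}
The class $[\Omega]$ is the \emph{coupling class}.
\end{defn}

\begin{lem}\label{lem:bundle}
\hfill
\begin{enumerate}
\item $\E_\gamma$ has a fibered structure which equals the product structure $(\omega,j\oplus J_\X)$ in the first chart over $|\zeta|\le 1/2$ and in the second chart over $|\zeta|\ge 2$.
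\item If $\gamma$ and $\gamma'$ are homotopic, there is a bundle isomorphism $\E_\gamma\cong\E_{\gamma'}$. For any fibered structures on the two sides, it preserves $c_1^v$, the coupling class, and the deformation class of the symplectic form.
\end{enumerate}
\end{lem}

\begin{proof}
(1) In the second chart, the form $\omega$ of the first chart reads $\omega-d(G\,d\theta)$, where $G=H_\theta\circ\gamma_\theta$. Put $\Omega=\omega-d(\rho\,G\,d\theta)$ in the second chart, where $\rho(|\zeta|)$ is $1$ for $|\zeta|\le1/2$ and $0$ for $|\zeta|\ge2$. This form extends over $\zeta=0$. The fiber integral of $\Omega^{n+1}$ vanishes because $G$ has mean zero. Choose a compatible complex structure on $T^v$ which equals $J_\X$ over the two disks, and lift $j$ to the $\Omega$-orthogonal complement of $T^v$. The sum $J$ is compatible with $\Omega+\pi^*\nu$ for all large $\nu$.

(2) A homotopy gives Hamiltonian diffeomorphisms $g_\zeta$, $\zeta\in\com$, with $g_\zeta=\gamma'_\theta\gamma_\theta^{-1}$ for $|\zeta|\ge1$. Identify the bundles by $g_\zeta$ in the first chart and by the identity in the second chart over $|\zeta|>1$. This is symplectic on fibers, so it preserves $c_1^v$. The class $[\Omega]-[\Omega']$ vanishes on a fiber, so it is a multiple of $\pi^*[\nu]$ by the Wang sequence. The multiple is zero because $\int\Omega^{n+1}=\int\Omega'^{\,n+1}=0$. Finally, add $c\,\pi^*\nu$ to both symplectic forms. They stay symplectic for all $c\ge0$, since they tame $J$ and $J'$ respectively. For large $c$ the segment joining them consists of symplectic forms.
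\end{proof}

\section{The Seidel Representation}\label{sec:seidel}

\subsection{Review of Virtual Counts}\label{sec:kuranishi}
All domains have genus zero. Orbifold stable maps are representable, and their orbifold points are marked points or nodes. A node of order $r$ is modeled on $[\{xy=0\}/\mathbb{Z}_r]$ and is smoothed by $xy=\lambda$. We call $\lambda$ its \emph{gluing parameter}. The node of the coarse curve is then smoothed with parameter $\lambda^r$.

Let $I\X$ be the inertia orbifold, and $\mathcal I$ its involution $(x,g)\mapsto(x,g^{-1})$. Dividing the local group at $(x,g)$ by $\langle g\rangle$ gives the rigidified inertia orbifold $\bar I\X$. The two have the same rational cohomology, and
\begin{equation}\label{eq:r}
\int_{\bar I\X}=r\int_{I\X}\qquad\text{on a sector where $g$ has order $r$.}
\end{equation}
Evaluation maps take values in $\bar I\X$. A map with a distinguished node is the same as a pair of maps whose evaluations are matched by $\mathcal I$, the fiber product being taken over $\bar I\X$ \cite[\S5]{AGV}. A \emph{cycle} in $\bar I\X$ will mean a smooth map from a closed oriented manifold. By Thom's theorem, the Poincar\'e duals of cycles span the rational cohomology.

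A \emph{moduli problem} is a finite product of spaces of stable maps together with incidence conditions: some marked points lie on given cycles, and some are matched in pairs. At a solution $u$, let $D_u$ be the linearized Cauchy--Riemann operator, acting on the vector fields which satisfy the linearized incidence conditions.

An \emph{obstruction datum} along a compact set $K$ of solutions gives, for each $u\in K$ and each map $v$ near $u$, a finite-dimensional space $O_u(v)$ of $(0,1)$-forms along $v$, supported away from the special points. These spaces are smooth in $v$ and invariant under $\mathrm{Aut}(u)$, they satisfy $O_{u'}(v)\subset O_u(v)$ for $u'$ near $u$, and $O_u(u)$ spans $\coker D_u$ (compare \cite[I, Definition 5.1]{FOOO2}). A datum is constructed by choosing invariant spaces which span the cokernel at finitely many points of $K$, moving them to nearby maps by parallel transport, and taking sums.

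The following summarizes the construction in \cite[\S6, \S\S12--17]{FO} and \cite[\S\S3.1--3.4]{CR}. For the smooth structure along nodal curves see \cite[\S A1.4]{FOOO1}.

\begin{thm}[Fukaya--Ono, Chen--Ruan]\label{thm:found}
\hfill
\begin{enumerate}
\item An obstruction datum defines an oriented Kuranishi structure near $K$. The chart at $u$ is the manifold of maps $v$ near $u$ which satisfy the incidence conditions and $\dbar v\in O_u(v)$. Its group is $\mathrm{Aut}(u)$ and its section is $\dbar$. The maps with $k$ nodes form a stratum of codimension $2k$, and the $k$ gluing parameters are oriented normal coordinates.
\item Let $K=\phi^{-1}(\bar B)$, where $\phi$ is a map from the charts to a manifold and $B$ is a relatively compact open set. There are multisections arbitrarily close to $\dbar$ which are transverse to zero on every stratum, and on $\phi^{-1}(p)$ for a given regular value $p$. Over $B$, the zeros of such a multisection form a locally finite rational cycle on which $\phi$ is proper. In a chart with group $\Gamma$, each of $m$ local branches has weight $1/(m|\Gamma|)$.
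\item If a moduli problem $\M$ is compact and of virtual dimension zero, the weighted signed number $\#\M$ of zeros is independent of the obstruction datum and the multisection. It is the intersection number of the product of the virtual cycles of the factors with the incidence conditions.
\end{enumerate}
\end{thm}

The constructions in (1) and (2) involve only maps near $K$, so they do not require the target to be compact. Since (3) is usually stated for a single factor, we recall why it holds in the form given. For two data $O,O'$ in general position, the charts of $O$ embed in those of $O\oplus O'$ with normal bundle $O'$. A multisection extends, with the same zeros, by the $O'$-component of $\dbar$. Two multisections of the larger structure have cobordant zero sets, which gives the independence. For the last assertion, use a product datum large enough to make the evaluation maps submersions, and a generic product multisection.

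\subsection{Orbifold Quantum Cohomology}\label{sec:GW}
Let $\Lambda^{univ}$ be the field of series $\sum_{\kappa\in\real} a_\kappa t^\kappa$ with $a_\kappa\in\ration$ and with finitely many nonzero terms below each exponent. Let $\Lambda$ be the ring of finite $\Lambda^{univ}$-linear combinations of powers of $q$. Rational powers are allowed, since Chern numbers of orbifolds are rational.

The \emph{degree} of a map to $\X$ is the pair $d=(c,\kappa)$ of values of $c_1$ and $[\omega]$ on it, and $Q^d=q^ct^\kappa$. The Gromov--Witten invariant $\langle\cdots\rangle_d^\X$ counts stable maps of degree $d$ whose marked points lie on cycles dual to the insertions. Let $(\ ,\ )$ be the orbifold Poincar\'e pairing on $H^*(I\X,\ration)$, defined by integration over $I\X$. Choose dual bases $\{f_i\}$ and $\{f^i\}$, each element being homogeneous and supported on one sector. The ring $QH^*_{orb}(\X,\Lambda)$ is $H^*(I\X,\ration)\otimes\Lambda$ with the product
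$$(f*f',f'')=\sum_d\langle f,f',f''\rangle^\X_d\,Q^d .$$
By \cite{CR}, the invariants are unchanged under deformation of the symplectic form, and $*$ is associative with unit $1$. Since holomorphic curves have nonnegative area, the structure constants of $*$ involve no negative powers of $t$.

\subsection{Definition of the Seidel Map}
Choose a fibered structure on $\E_\gamma$. A \emph{stable section} is a stable map to $\E_\gamma$ whose projection covers $\PP$ once; equivalently, it represents a section class. Its \emph{degree} is the pair of values of $c_1^v$ and $[\Omega]$ on it. We write $\langle\cdots\rangle^{\E_\gamma}_d$ for the invariant counting stable sections of degree $d$, and $\iota$ for the inclusion of a fiber.

\begin{defn}[\cite{TW}]\label{def:seidel}
The \emph{Seidel element} of $a=[\gamma]$ is
$$\Se(a)=\sum_d\sum_i\langle\iota_*f_i\rangle^{\E_\gamma}_d\,f^i\,Q^d .$$
\end{defn}

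This lies in $QH^*_{orb}(\X,\Lambda)$ by Gromov compactness and the dimension formula. It depends only on $a$, by Lemma \ref{lem:bundle}(2). Virtual dimensions are even, so only classes of even degree in $H^*(I\X,\ration)$ contribute, and no signs arise below.

\begin{thm}\label{thm:properties}
\hfill
\begin{enumerate}
\item {\bf Triviality property}: the class $e$ of the constant loop satisfies
\begin{equation}\label{eq:triv}\Se(e)=1.\end{equation}
\item {\bf Composition property}: for all $a,b\in\pi_1(Ham(\X,\omega))$,
\begin{equation}\label{eq:comp}\Se(a\cdot b)=\Se(a)*\Se(b).\end{equation}
\end{enumerate}
\end{thm}

\begin{cor}\label{cor:hom}
$\Se$ is a homomorphism from $\pi_1(Ham(\X,\omega))$ to $QH^*_{orb}(\X,\Lambda)^\times$.
\end{cor}

\begin{proof}
By Theorem \ref{thm:properties}, $\Se$ is multiplicative and $\Se(a^{-1})$ is inverse to $\Se(a)$.
\end{proof}

\section{The Triviality Property}\label{sec:triv}

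In this section we deduce (\ref{eq:triv}) from (\ref{eq:comp}).

\begin{lem}\label{lem:leading}
The element $1-\Se(e)$ involves only positive powers of $t$.
\end{lem}

\begin{proof}
Give $\E_e=\PP\times\X$ the product structure. The exponent of $t$ attached to a stable section is the area of its projection to $\X$. This is nonnegative, and it is zero only if the projection is constant in local charts.

Suppose it is zero. Then every component except the one covering $\PP$ is constant. With only one marked point, an outermost constant component would be unstable, so the domain is irreducible. A small loop around the marked point bounds a disk without orbifold points on its other side, so its monodromy is trivial. By representability the marked point is not an orbifold point. Hence the section is $\PP\times\{x\}$, and its automorphism group is the local group of $x$.

Evaluation therefore identifies the moduli space of these marked sections with the orbifold $\PP\times\X$. It is regular, because the tangent bundle pulls back to $\cO(2)\oplus\cO^n$. The degree is $d=(0,0)$, and $\langle\iota_*f\rangle_{d}^{\E_e}=\int_\X f=(1,f)$ for all $f$. So the coefficient of $t^0$ in $\Se(e)$ is $1$.
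\end{proof}

\begin{proof}[Proof of (\ref{eq:triv})]
By (\ref{eq:comp}) we have $\Se(e)*\Se(e)=\Se(e)$, so $x=1-\Se(e)$ satisfies $x*x=x$. Suppose $x\neq0$, and let $\kappa$ be the least exponent of $t$ in $x$. Then $\kappa>0$ by Lemma \ref{lem:leading}, while every exponent in $x*x$ is at least $2\kappa$. This is a contradiction.
\end{proof}

\begin{rmk}
The vanishing of invariants with an insertion $1$ and positive area is not essential here. Since $1$ is the unit of the classical orbifold cup product, multiplication by $\Se(e)$ is the identity plus terms of positive order in $t$, so it is injective. Associativity gives $\Se(e)*(\Se(e)*y-y)=0$ for all $y$. Hence $\Se(e)$ is the identity element of the ring, which is all that Corollary \ref{cor:hom} requires.
\end{rmk}

\section{The Composition Property}\label{sec:comp}

Let $\alpha$ and $\beta$ be loops representing $a$ and $b$. Pairing (\ref{eq:comp}) with a class $f$ and taking the coefficient of $Q^d$ reduces it to the following statement.

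\begin{prop}\label{prop:comp}
For every degree $d$ and every $f\in H^*(I\X,\ration)$,
\begin{equation}\label{eq:main}
\langle\iota_*f\rangle_d^{\E_{\alpha\beta}}
=\sum_{d_1+d_2+d_3=d}\ \sum_{i,j}
\langle\iota_*f_i\rangle^{\E_\alpha}_{d_1}\,
\langle\iota_*f_j\rangle^{\E_\beta}_{d_2}\,
\langle f^i,f^j,f\rangle^\X_{d_3}.
\end{equation}
\end{prop}

By linearity we may assume that $f$ is dual to a cycle $W$ in one sector of $\bar I\X$.

\subsection{The Degeneration}
Give $\E_\alpha$ and $\E_\beta$ the structures of Lemma \ref{lem:bundle}(1). Use the coordinate $z=2/\zeta$ on the base of $\E_\alpha$, and $w=2\zeta$ on the base of $\E_\beta$. Over the open unit disk $\Delta$, both bundles are then $\Delta\times\X$ with the product structure.

Consider the smooth complex surface
$$\T=\{(z,w,\tau)\in\PP\times\PP\times\Delta\mid zw=\tau\},$$
where the equation is read in homogeneous coordinates. Its fiber $C_\tau$ over $\tau\ne0$ is a sphere. The fiber $C_0$ is the union of the $z$-sphere $C_\alpha$ and the $w$-sphere $C_\beta$, which meet at the origin $o$.

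Since $|\tau|<1$, the open sets $\{|w|<1\}$ and $\{|z|<1\}$ cover $\T$. Their intersection is the bidisk $\Delta^2$ with coordinates $(z,w)$. Pull back $\E_\alpha$ to the first set by $z$, and $\E_\beta$ to the second by $w$. Over $\Delta^2$ both pullbacks are the product $\Delta^2\times\X$. So they form a bundle
$$\pi:\Y\to\T,$$
with a closed form $\Omega$ and an almost complex structure $J$ for which $\pi$ is holomorphic. The two pieces of $\Y$ are almost complex suborbifolds of $\E_\alpha\times\Delta\times\Delta$ and $\Delta\times\E_\beta\times\Delta$. Hence, for a large area form $\nu$, the form $\Omega+z^*\nu+w^*\nu+\tau^*\nu$ is symplectic and compatible with $J$. Degrees of maps to $\Y$ are measured by $c_1^v$ and $[\Omega]$.

By construction $\Y|_{C_\alpha}=\E_\alpha$ and $\Y|_{C_\beta}=\E_\beta$. Let $p=(\frac14,\frac14)\in\Delta^2$, and let $C$ be the fiber through $p$. On $C$, the coordinates $\zeta$ of the two bundles both have argument $\theta=\arg w$. Passing from the trivialization near $w=\infty$ to the one over $\Delta^2$ applies $\beta_\theta$. Passing on to the trivialization near $w=0$ applies $\alpha_\theta$. Thus
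$$\Y|_C\cong\E_{\alpha\beta},$$
and $(\Omega,J)$ restricts to a fibered structure on it.

\subsection{Three Moduli Problems}
We compare the following spaces.
\begin{itemize}
\item $\M$ consists of the stable maps to $\Y$ of degree $d$ which cover the $z$-sphere and the $w$-sphere once each, with one marked point lying on $\Delta^2\times W$. The position of the marked point defines $\phi:\M\to\Delta^2$.
\item $\M_p$ consists of the stable sections of $\Y|_C$ of degree $d$, with one marked point lying on $\{p\}\times W$.
\item $\N$ consists of triples of total degree $d$: a one-pointed stable section of $\E_\alpha$, a one-pointed stable section of $\E_\beta$, and a three-pointed stable map to $\X=\pi^{-1}(o)$. The marked points of the sections are matched with the first two marked points of the third map, whose last marked point lies on $W$.
\end{itemize}
Let $\N_{r,s}\subset\N$ be the part where the two matched pairs have orders $r$ and $s$.

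\begin{lem}\label{lem:sides}
The left side of (\ref{eq:main}) is $\#\M_p$, and the right side is $\sum_{r,s}rs\,\#\N_{r,s}$. Here a problem of nonzero virtual dimension counts as zero.
\end{lem}

\begin{proof}
Apply Theorem \ref{thm:found}(3). The first claim holds because $\{p\}\times W$ is dual to $\iota_*f$. By (\ref{eq:r}), on a sector of order $r$ the basis dual to $\{f_i\}$ for integration over $\bar I\X$ is $\{f^i/r\}$. So the first matching condition, which is the graph of $\iota\circ\mathcal I$ in $\bar I\E_\alpha\times\bar I\X$, is dual to $\frac1r\sum_i\iota_*f_i\otimes f^i$, summed over that sector. Likewise the second is dual to $\frac1s\sum_j\iota_*f_j\otimes f^j$. Multiplying by $rs$ and summing over sectors gives the second claim.
\end{proof}

We need a description of the maps $v$ to $\Y$ for which $\pi\circ v$ is holomorphic and covers each of the two spheres once; $v$ itself need not be holomorphic. For such a map $\tau$ is constant, so $\pi\circ v$ has image a single fiber $C_\tau$. Each component of $C_\tau$ is the bijective image of one component of the domain, called a \emph{stem}, and all other components are contracted. If $\tau=0$, the point of either stem over $o$ is a node, because the domain is connected. Therefore:
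\begin{equation}\label{eq:shape}
\begin{gathered}
\text{a marked point over $o$ lies on a contracted tree}\\
\text{which is attached to each of the two stems by a node.}
\end{gathered}
\end{equation}
In particular $\phi^{-1}(p)=\M_p$, and joining the matched points maps $\N$ onto $\phi^{-1}(o)$.

Fix a ball $B$ which contains $o$ and $p$ and has closure in $\Delta^2$. The maps in $K=\phi^{-1}(\bar B)$ have fixed area and lie in a compact part of $\Y$. So $K$ is compact, by Gromov compactness.

\begin{lem}\label{lem:vertical}
There is an obstruction datum for $\M$ along $K$, with values in $T^v$, which restricts to obstruction data for $\M_p$ and $\N$. It has the following properties.
\begin{enumerate}
\item The point $p$ is a regular value of $\phi$ on the charts of $\M$, and the fibers $\phi^{-1}(p)$ are the charts of $\M_p$.
\item The charts of $\N$ are the loci in the charts of $\M$ where the gluing parameters of the two distinguished nodes vanish.
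\end{enumerate}
These identifications preserve groups and orientations.
\end{lem}

\begin{proof}
Since $\pi$ is holomorphic, $D_u$ restricts to an operator $D_u^v$ on vertical vector fields. This operator is the same for all three problems. The quotient operator is the Dolbeault operator of the base. So in each problem there is an exact sequence
$$\coker D^v_u\to\coker D_u\to H^1(F),$$
where
$$F=T\T|_{C_\tau}\ \text{ for }\M,\qquad F=TC(-p)\ \text{ for }\M_p,\qquad
F=TC_\alpha(-o)\oplus TC_\beta(-o)\ \text{ for }\N.$$
Here we used that contracted trees and orbifold points do not change the cohomology of a bundle pulled back from the base.

In all cases $H^1(F)=0$. Indeed, the last two bundles are sums of copies of $\cO(1)$, and $T\T|_{C_\tau}\cong\cO(2)\oplus\cO$ for $\tau\neq0$. On either component of $C_0$, the bundle $T\T$ is an extension of the normal bundle $\cO(-1)$ by $\cO(2)$, so it has no $H^1$. The matching condition at the node adds none, because the vector fields on $C_\alpha$ and $C_\beta$ together span $T_o\T$.

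Now construct an obstruction datum as in \S\ref{sec:kuranishi}, using vertical forms which span $\coker D_u^v$ and parallel transport in $T^v$. By the exact sequence, it spans $\coker D_u$ in all three problems. As $\dbar v$ is vertical for every $v$ in a chart, $\pi\circ v$ is holomorphic. So the description preceding the lemma applies to all points of the charts.

(1) A point of a chart with $\phi(v)=p$ is a map to $\Y|_C$, so $\phi^{-1}(p)$ is the chart of $\M_p$. Let $u\in\M_p$. Since $O_u(u)$ spans $\coker D_u^v$, every holomorphic section of $T\T|_C$ lifts to a tangent vector of the chart of $\M$ at $u$. These sections span $T_p\T$. Hence $p$ is a regular value once the charts are small enough.

(2) Suppose that the two distinguished nodes persist in $v$. They cut the domain into three pieces. One covers only the $z$-sphere, so it lies over $C_\alpha$. Another covers only the $w$-sphere, so it lies over $C_\beta$. The third is contracted and meets both, so it lies over $o$. Thus $v$ is a triple of maps to $\E_\alpha$, $\E_\beta$ and $\X$, that is, a point of the chart of $\N$. The converse is clear.

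An automorphism preserves the stems and the marked point, hence each node between them, so the groups agree. The orientations agree because all of them are the complex orientations of the linearized operators.
\end{proof}

\begin{lem}\label{lem:local}
Let $v$ be a point of a chart with $\phi(v)=o$ and exactly two nodes. Let $r$ and $s$ be the orders of the nodes on the stems over $C_\alpha$ and $C_\beta$, and let $\lambda$ and $\mu$ be their gluing parameters. Then, near $v$,
$$\phi=(h_1\lambda^r,\ h_2\mu^s)$$
for continuous, nowhere vanishing functions $h_1$ and $h_2$.
\end{lem}

\begin{proof}
By symmetry it suffices to treat the first component. On the coarse domain of a map near $v$, let $x_0$ be the marked point. Let $x_1,x_2,x_3$ be the points where $z=\infty$, $z=1$ and $w=\infty$ respectively. These points vary continuously with the map. The holomorphic function $z$ has degree one and vanishes at $x_3$. So $z(x_0)$ is the cross-ratio of the four points.

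At $v$ the domain is a chain of three spheres, carrying $\{x_1,x_2\}$, $\{x_0\}$ and $\{x_3\}$. Choose coordinates $\xi$ on the first sphere and $\eta$ on the second, both vanishing at their common node, with $\xi$ finite at $x_1$ and $x_2$. Changing coordinates at a node multiplies its smoothing parameter by a nonvanishing function. We may therefore assume that $\xi\eta=\lambda^r$ on the nearby coarse domains. Writing $\xi_k$ and $\eta_k$ for the values at $x_k$, we get
$$z(x_0)=\frac{(\xi_0-\xi_3)(\xi_2-\xi_1)}{(\xi_0-\xi_1)(\xi_2-\xi_3)}
=\lambda^r\Big(\frac1{\eta_0}-\frac1{\eta_3}\Big)\frac{\xi_2-\xi_1}{(\xi_0-\xi_1)(\xi_2-\xi_3)} .$$
At $v$ we have $\xi_0=\xi_3=0$, and $\xi_1,\xi_2$ are distinct and nonzero. Also $\eta_0$ and $\eta_3$ are distinct and nonzero, being the positions of the marked point and of the second node. So the coefficient of $\lambda^r$ is finite and nonzero.
\end{proof}

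\subsection{Proof of Proposition \ref{prop:comp}}
By Lemma \ref{lem:vertical}, the virtual dimensions of $\M_p$ and $\N$ are both four less than that of $\M$. We may assume that $\M$ has virtual dimension four, since otherwise both sides of (\ref{eq:main}) vanish.

Use the obstruction datum of Lemma \ref{lem:vertical}, and choose a small multisection as in Theorem \ref{thm:found}(2). Its zeros over $B$ form a four-dimensional rational cycle $Z$, and $\phi:Z\to B$ is proper. This map has a degree, which is the weighted sum of the local degrees over any point with finite preimage. We compute it over $p$ and over $o$.

By Lemma \ref{lem:vertical}(1), the multisection restricts over $p$ to a transverse multisection for $\M_p$. Hence
$$\deg\phi=\#\M_p .$$

By (\ref{eq:shape}), a point of $Z$ over $o$ has at least two nodes. By transversality, $Z$ misses the strata with three or more nodes and meets those with two nodes in isolated points. So, by Lemma \ref{lem:vertical}(2), the multisection restricts to a transverse multisection for $\N$. Its zeros are exactly the points of $Z$ over $o$, with the same weights.

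Let $v$ be such a point, with nodes of orders $r$ and $s$, and let $\sigma$ be a branch of the multisection vanishing at $v$. Take coordinates $(y,\lambda,\mu)$ centered at $v$, with $y$ along the stratum. By Lemma \ref{lem:local}, the local degree of $\phi$ on $\sigma^{-1}(0)$ is the local degree of
$$(y,\lambda,\mu)\mapsto\big(\sigma(y,\lambda,\mu),\ h_1\lambda^r,\ h_2\mu^s\big).$$
Scale the last two arguments of $\sigma$ to zero, and deform $h_1$ and $h_2$ to $1$ through nonvanishing functions. Throughout this homotopy the last two components vanish only where $\lambda=\mu=0$, so $v$ remains the only zero nearby. The resulting map is $(\sigma(y,0,0),\lambda^r,\mu^s)$. Its local degree is $rs$ times the sign with which $v$ is counted in $\#\N_{r,s}$. Summing over all $v$ and $\sigma$ gives
$$\deg\phi=\sum_{r,s}rs\,\#\N_{r,s}.$$

By Lemma \ref{lem:sides}, these two expressions for $\deg\phi$ are the two sides of (\ref{eq:main}). This proves Proposition \ref{prop:comp}, and with it Theorem \ref{thm:properties}. \qed

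\end{document}
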